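\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\let\epsilon=\varepsilon
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CI}{{\mathcal C}^\infty}
\newcommand{\CIb}{{\mathcal C}^\infty_{b}}
\newcommand{\CIc}{{\mathcal C}^\infty_{\rm c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\title[Black box resonances as viscosity limits]{A Short Proof that Black Box
Resonances are Viscosity Limits}
\author{Claude}
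\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiong proved that the resonances of a black box Hamiltonian $P$, dilation
analytic near infinity, are the limits of the eigenvalues of
$P-i\epsilon(1-\chi)x^2$ as $\epsilon\to0+$, with multiplicities. We give a
short proof under the same hypotheses and in the same sector. It rests on
integration by parts, a commutator identity, and Hurwitz's theorem for the
determinant of a finite matrix.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{s:intro}

One way to compute scattering resonances is to add a complex absorbing potential
(CAP) to the Hamiltonian and to find the eigenvalues of the resulting operator.
The method comes from physical chemistry -- see Seideman--Miller \cite{SeMi} and
Riss--Meyer \cite{RiMe}. Zworski \cite{Zw} justified it for
$-\Delta+V-i\epsilon x^2$ with $V$ bounded and compactly supported. His theorem
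was extended to oscillating potentials by Kameoka--Nakamura \cite{KaNa}, to
dilation analytic and exponentially decaying potentials by Xiong
\cite{Xi1}, \cite{Xi2}, and to many-body Stark Hamiltonians by Kameoka
\cite{Ka}. Xiong \cite{Xi} also proved it for long range \emph{black box}
perturbations of the Laplacian. The purpose of this note is to give a short
proof of that last result.

The hypotheses are those of \cite{Xi}, and go back to Sj\"ostrand--Zworski
\cite{SZ} and Sj\"ostrand \cite{Sj}. Put $E=\RR^n\setminus B(0,R_0)$ and let $P$
be a self-adjoint operator, with domain $\DD$, on a separable Hilbert space
\[
  \HH=\HH_{R_0}\oplus L^2(E).
\]
A function which is constant on $B(0,R_0)$ acts on $\HH$ by multiplication, as
that constant on $\HH_{R_0}$. We require that
\begin{equation}
\label{e:box}
\begin{gathered}
  \DD|_E\subset H^2(E),\qquad 1_{B(0,R_0)}(P+i)^{-1}\ \text{is compact},\\
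  u\in H^2(E),\ \ u=0\text{ near }\overline{B(0,R_0)}
  \ \Longrightarrow\ u\in\DD .
\end{gathered}
\end{equation}
Outside the black box, $P$ is a formally self-adjoint elliptic operator:
\begin{equation}
\label{e:Q}
  (Pu)|_E=Q(u|_E),\qquad
  Q=-\sum_{j,k=1}^n\partial_j\,g^{jk}(x)\,\partial_k+c(x).
\end{equation}
Here $g^{jk}=g^{kj}$ and $c$ are real and belong to $\CIb(\RR^n)$, that is, they
are bounded with all derivatives, and the matrix $(g^{jk})$ is uniformly positive
definite. Finally, for some $\theta_0\in[0,\pi/8]$, $\delta_0>0$ and $R\ge R_0$,
\begin{equation}
\label{e:analytic}
\begin{gathered}
  g^{jk}\text{ and }c\text{ extend holomorphically to the set}\\
  \{\sigma\omega:\ \omega\in\CC^n,\ \dist(\omega,\mathbb S^{n-1})<\delta_0,\
  |\sigma|>R,\ -\delta_0<\arg\sigma<\theta_0+\delta_0\},\\
  \text{and }g^{jk}\to\delta^{jk},\ c\to0\text{ at infinity in this set.}
\end{gathered}
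\end{equation}
The operator $P$ need not be bounded from below. Complex scaling, recalled in
\S\ref{s:scaling}, defines its resonances in the sector
\[
  \Sigma=\{z\in\CC\setminus\{0\}:\ -2\theta_0<\arg z<3\pi/2+2\theta_0\}.
\]

Let $\chi\in\CIc(\RR^n)$ equal $1$ near $\overline{B(0,R_0)}$. For $\epsilon>0$
the regularized operator is
\[
  P_\epsilon=P-i\epsilon(1-\chi(x))x^2,\quad\text{with domain }\
  \widehat\DD=\{u\in\DD:\ x^2u|_E\in L^2(E)\}.
\]
Its spectrum is discrete, as we show in \S\ref{s:reg}.

\begin{thm}[Xiong \cite{Xi}]
\label{t:1}
As $\epsilon\to0+$, the eigenvalues of $P_\epsilon$ converge to the resonances
of $P$, with multiplicities, uniformly on compact subsets of $\Sigma$.
\end{thm}

\noindent
{\bf Remark:} Theorem \ref{t:2} in \S\ref{s:conv} states exactly what the
convergence means. Applications to obstacles, asymptotically Euclidean manifolds
and surfaces with cusps are described in \cite[\S1]{Xi}.

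\medskip
As in \cite{Zw} and \cite{Xi}, there are two things to prove: that complex
scaling does not move the eigenvalues of $P_\epsilon$, and that the eigenvalues
of the scaled operator are stable at $\epsilon=0$. In \cite{Xi} the first step
uses Davies' harmonic oscillator, holomorphic extension of solutions and unique
continuation. The second uses Dirichlet-to-Neumann operators on an artificial
obstacle, deformations of that obstacle, generic simplicity of resonances, Green
function bounds and Gohberg--Sigal theory. Kameoka \cite{Ka}, in his setting,
does the second step by adding a compactly supported absorbing term; he then
needs a pseudodifferential resolvent estimate and Gohberg--Sigal theory. We use
none of these tools. For the first step we observe that the derivative of the
scaled operator in the scaling angle is a commutator. For the second we add an
operator of finite rank, after which strong resolvent convergence is enough.

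Each ingredient has a precedent. The commutator argument is the isospectrality
principle of Lax \cite{Lax}, and is an infinitesimal form of the argument of
Aguilar--Combes \cite{AgCo}. Proving stability of eigenvalues by excluding Weyl
sequences which escape to infinity is the method of Vock--Hunziker \cite{VoHu}.
The determinant is that of Weinstein--Aronszajn \cite[\S IV.6]{Kato};
determinants of this kind were applied to viscosity limits of Pollicott--Ruelle
resonances by Dyatlov--Zworski \cite{DyZw} and Drouot \cite{Dr}. Multiplying a
scaled operator by a variable phase is familiar from the analysis of perfectly
matched layers -- see Halla \cite{Ha}. Graph norm estimates like Lemma
\ref{l:inverse} are standard for Schr\"odinger operators with complex
potentials -- see B\"ogli--Siegl--Tretter \cite{BST}.

We set up complex scaling in \S\ref{s:prelim}. The first step is carried out in
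\S\ref{s:reg} and the second in \S\ref{s:conv}. The only results taken without
proof are textbook ones: basic properties of Sobolev spaces, interior elliptic
regularity, Riesz projections, Fredholm theory and elementary complex analysis.

\medskip
\noindent
{\bf Notation.} The norm and inner product of $\HH$ carry no subscript, and
$\|u\|_\DD^2=\|u\|^2+\|Pu\|^2$. The space $\widehat\DD$ has the norm
$\|u\|_\DD+\|x^2u\|_{L^2(E)}$. The multiplicity of an eigenvalue is the rank of
its Riesz projection, and $D(z,r)$ is an open disc in $\CC$. We fix
$\rho\in\CIc(B(0,2))$ equal to $1$ on $B(0,1)$, and put $\rho_N(x)=\rho(x/N)$
for $N>R_0$.

\section{Preliminaries}
\label{s:prelim}

\subsection{The black box}
\label{s:box}
By \eqref{e:box}, the closed graph theorem and interpolation, we have for
$u\in\DD$ and every $\eta>0$
\begin{equation}
\label{e:sobolev}
  \|u\|_{H^2(E)}\le C\|u\|_\DD,\qquad
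  \|u\|_{H^1(E)}\le\eta\|Pu\|+C_\eta\|u\|.
\end{equation}
Together with Rellich's theorem this shows that, for every $T>R_0$,
\begin{equation}
\label{e:compact}
  \text{the restriction }\ \DD\to\HH_{R_0}\oplus H^1(E\cap B(0,T))\
  \text{ is compact.}
\end{equation}
In particular the embedding $\widehat\DD\to\HH$ is compact.

If $y\in H^2(E)$ vanishes near $\overline{B(0,R_0)}$, then
$\langle Py,u\rangle=\langle y,Qu\rangle=\langle Qy,u\rangle$ for all $u\in\DD$,
so $Py=Qy$. Hence any $\psi\in\CIb$ which is constant near
$\overline{B(0,R_0)}$ preserves $\DD$, and $[P,\psi]=[Q,\psi]$. It follows that
$\rho_Nu\to u$ in $\DD$ for $u\in\DD$, so $\widehat\DD$ is dense in $\DD$.

\subsection{Complex scaling}
\label{s:scaling}
Take $R_1>R$ with $\supp\chi\subset B(0,R_1)$, take $\alpha\in(0,1)$, and choose
a radial function $\phi\in\CI(\RR^n;[0,1])$ such that
\[
  \phi=0\text{ on }B(0,R_1),\qquad \phi=1\text{ near infinity},\qquad
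  0\le x\cdot\nabla\phi\le\alpha .
\]
For $0\le\theta\le\theta_0$ put
\[
  f_\theta(x)=e^{i\theta\phi(x)}x,\qquad \mu(x)=e^{2i\theta\phi(x)}.
\]
The contour $f_\theta(\RR^n)\subset\CC^n$ is the usual one of \cite{SZ} and
\cite[\S5]{Sj}, with the modulus of a point used as the radial parameter. As
usual, $R_1$ will be large and $\alpha$ small. We pull everything back to
$\RR^n$ by $f_\theta$, so that the scaled operators act on $\HH$. The complex
derivatives become the vector fields
\[
  Z_j=e^{-i\theta\phi}\Big(\partial_j
  -\frac{i\theta\,\partial_j\phi}{1+i\theta\,x\cdot\nabla\phi}\,
  x\cdot\nabla\Big),
\]
which satisfy $Z_jf_\theta^k=\delta_{jk}$, where $f_\theta^k$ are the components
of $f_\theta$. The scaled operator, with domain $\DD$, is
\[
  P_\theta=P+(Q_\theta-Q),\qquad
  Q_\theta=-\sum_{j,k}Z_j\,(g^{jk}\circ f_\theta)\,Z_k+c\circ f_\theta .
\]
This makes sense because $Q_\theta=Q$ on $B(0,R_1)$.

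For $|x|>R$ the set in \eqref{e:analytic} contains the ball of radius
$\delta_0|x|$ about $f_\theta(x)$. By Cauchy's estimates, the derivatives of
order $\ell\ge0$ of $g^{jk}-\delta^{jk}$ and $c$ at $f_\theta(x)$ are therefore
$o(|x|^{-\ell})$, uniformly in $\theta$. Hence
\begin{gather}
\label{e:C1}
  \theta\mapsto P_\theta\ \text{ is $C^1$ with values in }\mathcal L(\DD,\HH),\\
\label{e:infinity}
  \text{the coefficients of }Q_\theta+e^{-2i\theta}\Delta
  \text{ tend to $0$ as }|x|\to\infty.
\end{gather}
The differential operator $\mu P_\theta-P=\mu Q_\theta-Q$ vanishes on $B(0,R_1)$
and has bounded coefficients. Its second order coefficients are
$O(\alpha)+o(1)$ as $R_1\to\infty$, uniformly in $x$ and $\theta$. So, given
$\eta>0$, for all large $R_1$ and small $\alpha$ the operator $Q_\theta$ is
elliptic and, by \eqref{e:sobolev},
\begin{equation}
\label{e:small}
  \|(\mu P_\theta-P)u\|\le\eta\|Pu\|+C_\phi\|u\|,
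  \qquad u\in\DD,\quad 0\le\theta\le\theta_0.
\end{equation}

For $z\in\Sigma$ the operator $P_{\theta_0}-z:\DD\to\HH$ is Fredholm of index
$0$, and the spectrum of $P_{\theta_0}$ in $\Sigma$ consists of isolated
eigenvalues of finite multiplicity. This is known \cite[\S5]{Sj}, and we reprove
it in Lemma \ref{l:fredholm}. These eigenvalues are, by definition, the
\emph{resonances} of $P$. We write $m(z)$ for their multiplicities, with
$m(z)=0$ at all other points of $\Sigma$. We do not need the standard fact that
$m$ is independent of the contour: the proof works for every $\phi$ with $R_1$
large and $\alpha$ small.

\section{The regularized operator}
\label{s:reg}

Since $\sum_k (f_\theta^k)^2=\mu x^2$, the scaled form of $P_\epsilon$ is
\[
  P_{\epsilon,\theta}=P_\theta-i\epsilon\mu(1-\chi)x^2 .
\]
Its domain is $\DD_\epsilon=\widehat\DD$ for $\epsilon>0$, and $\DD_0=\DD$ for
$\epsilon=0$. Thus $P_{\epsilon,0}=P_\epsilon$ and $P_{0,\theta}=P_\theta$. We
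take $0\le\epsilon\le1$ throughout; any other upper bound would do.

We begin with an estimate which is uniform in $\epsilon$. The idea is that,
after multiplication by $\mu$, the scaled operator is a small perturbation of
the self-adjoint operator $P$ plus a dissipative potential.

\begin{lem}
\label{l:inverse}
Let $R_1$ be large enough and $\alpha$ small enough. Then there are
$\lambda,C>0$ such that for all $\epsilon\in[0,1]$ and $\theta\in[0,\theta_0]$
the map $P_{\epsilon,\theta}-i\lambda:\DD_\epsilon\to\HH$ is bijective and
\begin{equation}
\label{e:apriori}
  \|u\|_\DD\le C\|(P_{\epsilon,\theta}-i\lambda)u\|,\qquad u\in\DD_\epsilon.
\end{equation}
For $\epsilon>0$ the resolvent of $P_{\epsilon,\theta}$ is compact, so its
spectrum is discrete.
\end{lem}

\begin{proof}
Put $w=|1-\chi|^2x^2$. Let $v$ be either $\epsilon w$ or one of its truncations
$v_N=\epsilon w/(1+w/N)\in\CIb$, $N\ge1$. Then $v\ge0$, $v$ vanishes near
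$\overline{B(0,R_0)}$, and $|\nabla v|\le C(1+v)$ with $C$ depending only on
$\chi$. For $\lambda\ge1$ consider
\[
  B_v=P-i\mu^2v-i\lambda\mu .
\]
Since $0\le\arg\mu\le\pi/4$, we have
$-\Im\langle B_vu,u\rangle\ge\lambda\|u\|^2/\sqrt2$, so that
\begin{equation}
\label{e:diss}
  \lambda\|u\|\le\sqrt2\,\|B_vu\| .
\end{equation}

1. Let $v=v_N$. Then $B_v$ is a bounded perturbation of $P$, and its adjoint
also satisfies \eqref{e:diss}. Hence $B_v:\DD\to\HH$ is bijective. For $u\in\DD$
put $h=Pu-i\mu^2vu$, so that $\|h\|\le3\|B_vu\|$ by \eqref{e:diss}. Integration
by parts, with summation over $j,k$, gives
\[
  \langle h,vu\rangle
  =\int_E v\,g^{jk}\partial_ku\,\partial_j\bar u-i\int_E\mu^2v^2|u|^2
  +\int_E\big(g^{jk}\partial_ku\,(\partial_jv)\,\bar u+cv|u|^2\big).
\]
We apply $\Re-\Im$ to both sides. The first integral is nonnegative, and
$(\Re-\Im)(-i\mu^2)=\sin4\theta\phi+\cos4\theta\phi\ge1$. Therefore
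\[
  \|vu\|^2\le\sqrt2\,\|h\|\,\|vu\|
  +C\|u\|_{H^1(E)}\big(\|vu\|+\|u\|_{H^1(E)}\big).
\]
Since $\|Pu\|\le\|h\|+\|vu\|$, it follows that
$\|Pu\|+\|vu\|\le C(\|h\|+\|u\|_{H^1(E)})$. Using \eqref{e:sobolev} and
\eqref{e:diss} we obtain
\begin{equation}
\label{e:B}
  \|Pu\|+\|vu\|+\lambda\|u\|\le C_0\|B_vu\|,
\end{equation}
where $C_0$ depends only on $P$ and $\chi$.

2. Let $B=B_{\epsilon w}:\DD_\epsilon\to\HH$. It is injective by \eqref{e:diss}.
Given $y\in\HH$, solve $B_{v_N}u_N=y$. By \eqref{e:B}, along a subsequence $u_N$
converges weakly in $\DD$ to some $u$, and $v_Nu_N$ converges weakly in $\HH$.
The latter limit is $\epsilon wu$, because $v_N\to\epsilon w$ locally uniformly.
So $u\in\DD_\epsilon$ and $Bu=y$. Thus $B$ is bijective, and \eqref{e:B} holds
for $v=\epsilon w$ by weak lower semicontinuity of norms.

3. We have
\[
  \mu(P_{\epsilon,\theta}-i\lambda)=B+S,\qquad
  S=(\mu P_\theta-P)+i\epsilon\mu^2\big(w-(1-\chi)x^2\big),
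\]
and the last term of $S$ is a bounded function. Choose $R_1$ and $\alpha$ so
that \eqref{e:small} holds with $\eta=1/(2C_0)$, and then take $\lambda$ large.
By \eqref{e:B},
\[
  \|Su\|\le(2C_0)^{-1}\big(\|Pu\|+\lambda\|u\|\big)\le\tfrac12\|Bu\|.
\]
So $B+S=(I+SB^{-1})B$ is bijective, and \eqref{e:apriori} follows from
\eqref{e:B}. For $\epsilon>0$ the inverse is bounded from $\HH$ to
$\widehat\DD$, hence compact on $\HH$.
\end{proof}

From now on $\phi$ and $\lambda$ are fixed as in Lemma \ref{l:inverse}.

\begin{lem}
\label{l:isospectral}
For $\epsilon>0$, the eigenvalues of $P_{\epsilon,\theta}$ and their
multiplicities do not depend on $\theta\in[0,\theta_0]$.
\end{lem}

\begin{proof}
Write $A=P_{\epsilon,\theta}$ and denote $\partial_\theta$ by a dot. By
\eqref{e:C1}, $A$ is a $C^1$ function of $\theta$ with values in
$\mathcal L(\widehat\DD,\HH)$.

1. The vector field
\[
  X=\frac{i\phi}{1+i\theta\,x\cdot\nabla\phi}\;x\cdot\nabla
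\]
satisfies $Xf_\theta=\dot f_\theta$. We claim that, as differential operators in
$|x|>R_0$,
\begin{equation}
\label{e:lax}
  \dot A=[X,A].
\end{equation}
Both sides vanish for $|x|<R_1$. Near $\{|x|\ge R_1\}$, the operator $A$ is a
sum of products of the $Z_j$ and of functions $a\circ f_\theta$ with $a$
holomorphic. By the Leibniz rule it is enough to check the identity for these
factors. The chain rule gives
$\partial_\theta(a\circ f_\theta)=X(a\circ f_\theta)$. The vector fields
$\dot Z_j$ and $[X,Z_j]$ both send $f_\theta^k$ to $-Z_j\dot f_\theta^k$, for
every $k$. They are equal because the $df_\theta^k$ form a basis at each point.

2. Fix $z_0\in\CC$ and $\theta'\in[0,\theta_0]$. Let $D$ be a disc centered at
$z_0$ whose closure contains no other point of $\Spec(P_{\epsilon,\theta'})$.
For $\theta$ near $\theta'$ put
\[
  \Pi=\frac1{2\pi i}\int_{\partial D}(z-A)^{-1}dz,\qquad M=(A-z_0)\Pi .
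\]
The projection $\Pi$ has constant finite rank and is $C^1$ in $\theta$ with
values in $\mathcal L(\HH,\widehat\DD)$. Differentiating $\Pi^2=\Pi$ gives
$\Pi\dot\Pi\Pi=0$, and hence $\Pi\dot M\Pi=\Pi\dot A\Pi$. So for $k\ge1$
\begin{equation}
\label{e:trace}
  \partial_\theta\tr M^{k+1}=(k+1)\tr(M^k\,\Pi\dot A\Pi).
\end{equation}

3. To show that \eqref{e:trace} vanishes we truncate $X$ to $X_N=\rho_NX$. Any
$u\in\Ran\Pi$ is a sum of generalized eigenvectors, so it is smooth in $|x|>R_0$
by elliptic regularity. Thus $X_Nu\in\widehat\DD$, and by \eqref{e:lax}
\[
  [X_N,A]u=\rho_N\dot Au-[Q_\theta,\rho_N]Xu .
\]
The first order operator $[Q_\theta,\rho_N]$ has coefficients of size $O(1/N)$,
supported in $N\le|x|\le2N$. There the coefficients of $X$ and their first
derivatives are $O(N)$. So the last term has norm at most
$C\|u\|_{H^2(|x|>N)}$, which tends to $0$. Since $\Pi$ commutes with $A$, we
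obtain, on the finite dimensional space $\Ran\Pi$,
\[
  \Pi\dot A\Pi=\lim_{N\to\infty}\Pi[X_N,A]\Pi
  =\lim_{N\to\infty}[\Pi X_N\Pi,M].
\]
As $\tr(M^k[Y,M])=0$ for every matrix $Y$, \eqref{e:trace} vanishes.

At $\theta=\theta'$ the operator $M$ is nilpotent. Hence $\tr M^k=0$ for all
$k\ge2$ and all $\theta$ near $\theta'$, and $M$ remains nilpotent. The
multiplicity of $z_0$ therefore equals $\rank\Pi$ near $\theta'$. Being locally
constant in $\theta$, it is constant.
\end{proof}

\section{Proof of convergence}
\label{s:conv}

Put $A_\epsilon=P_{\epsilon,\theta_0}$. The resonances are the eigenvalues of
$A_0$ in $\Sigma$. For $\epsilon>0$, Lemma \ref{l:isospectral} shows that
$A_\epsilon$ and $P_\epsilon$ have the same eigenvalues, with the same
multiplicities. The next lemma says that approximate eigenvectors cannot escape
to infinity.

\begin{lem}
\label{l:weyl}
Let $z\in\Sigma$, $\epsilon_k\in[0,1]$ and $u_k\in\DD_{\epsilon_k}$. If
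$u_k\to0$ weakly in $\HH$ and $\|(A_{\epsilon_k}-z)u_k\|\to0$, then
$\|u_k\|\to0$.
\end{lem}

\begin{proof}
By \eqref{e:apriori} the $u_k$ are bounded in $\DD$. By \eqref{e:compact} they
tend to $0$ in $\HH_{R_0}\oplus H^1(E\cap B(0,T))$ for every $T$. Fix $N>R_1$
such that $\phi=1$ for $|x|\ge N$, and put $y_k=(1-\rho_N)u_k$. Then
$\|u_k-y_k\|\to0$ and
\[
  (A_{\epsilon_k}-z)y_k
  =(1-\rho_N)(A_{\epsilon_k}-z)u_k-[Q_{\theta_0},\rho_N]u_k\to0 .
\]
The $y_k$ are bounded in $H^2(\RR^n)$ and tend to $0$ in $L^2_{\rm loc}$, so
\eqref{e:infinity} gives
$\langle(Q_{\theta_0}+e^{-2i\theta_0}\Delta)y_k,y_k\rangle\to0$. Pairing the
last display with $y_k$, we find that
\begin{equation}
\label{e:range}
  e^{-2i\theta_0}\|\nabla y_k\|^2
  -ie^{2i\theta_0}\big\|\sqrt{\epsilon_k}\,|x|\,y_k\big\|^2-z\|y_k\|^2\to0 .
\end{equation}
The sum of the first two terms lies in the closed cone
\[
  \{ae^{-2i\theta_0}-ibe^{2i\theta_0}:\ a,b\ge0\}=\CC\setminus\Sigma .
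\]
So the modulus of the left side of \eqref{e:range} is at least
$\dist(z,\CC\setminus\Sigma)\|y_k\|^2$, and $\|y_k\|\to0$.
\end{proof}

The case $\epsilon_k=0$ gives the fact which was used to define the resonances.

\begin{lem}
\label{l:fredholm}
For $z\in\Sigma$, $A_0-z:\DD\to\HH$ is Fredholm of index $0$. The spectrum of
$A_0$ in $\Sigma$ consists of isolated eigenvalues of finite multiplicity.
\end{lem}

\begin{proof}
If the kernel were infinite dimensional or the range not closed, there would be
an orthonormal sequence $u_k$ in $\DD$ with $(A_0-z)u_k\to0$. Lemma \ref{l:weyl}
and \eqref{e:apriori} would give $\|u_k\|_\DD\to0$, which is absurd. So $A_0-z$
is semi-Fredholm on the connected set $\Sigma$, and its index is constant there
\cite[\S IV.5]{Kato}. It is invertible at $i\lambda\in\Sigma$, so the index is
$0$ and analytic Fredholm theory applies.
\end{proof}

We can now prove Theorem \ref{t:1} in its precise form.

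\begin{thm}
\label{t:2}
Let $\Omega\subset\Sigma$ be compact, and let $z_1,\dots,z_J$ be the resonances
in $\Omega$. For every sufficiently small $\delta>0$ there is
$\epsilon_\delta>0$ such that, for $0<\epsilon<\epsilon_\delta$,
\[
  \Spec(P_\epsilon)\cap\Omega\subset\bigcup_{j=1}^JD(z_j,\delta),
\]
and $D(z_j,\delta)$ contains exactly $m(z_j)$ eigenvalues of $P_\epsilon$,
counted with multiplicity.
\end{thm}

\begin{proof}
It is enough to prove a local statement at each $z_0\in\Sigma$:
\begin{equation}
\label{e:local}
\begin{gathered}
  \text{for every small $\delta>0$, once $\epsilon$ is small enough,}\\
  \text{$A_\epsilon$ has exactly $m(z_0)$ eigenvalues in $D(z_0,\delta)$.}
\end{gathered}
\end{equation}
Indeed, at $z_0=z_j$ this is the asserted count. The inclusion follows by
covering the compact set $\Omega\setminus\bigcup_jD(z_j,\delta)$, on which
$m=0$, with finitely many discs as in \eqref{e:local}.

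1. By Lemma \ref{l:fredholm} there is a finite rank operator $K$ on $\HH$ such
that $A_0+K-z_0:\DD\to\HH$ is invertible. (Let $K$ map the kernel of $A_0-z_0$
isomorphically onto the orthogonal complement of its range.) We claim that, with
$C$ independent of $\epsilon$ for small $\epsilon>0$,
\begin{equation}
\label{e:lower}
  \|u\|\le C\|(A_\epsilon+K-z_0)u\|,\qquad u\in\widehat\DD.
\end{equation}
Otherwise there are $\epsilon_k\to0+$ and $u_k\in\widehat\DD$ with $\|u_k\|=1$
and $(A_{\epsilon_k}+K-z_0)u_k\to0$. By \eqref{e:apriori} we may assume that
$u_k\to u$ weakly in $\DD$. Pairing with compactly supported elements of $\HH$
gives $(A_0+K-z_0)u=0$, so $u=0$. Then $Ku_k\to0$, and Lemma \ref{l:weyl} gives
$\|u_k\|\to0$, a contradiction.

2. For $\epsilon>0$, $A_\epsilon+K-z_0:\widehat\DD\to\HH$ is a compact
perturbation of the invertible operator $A_\epsilon-i\lambda$. So
\eqref{e:lower} makes it invertible for small $\epsilon$. By a Neumann series
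there is a disc $D(z_0,r)\subset\Sigma$ on which
\[
  G_\epsilon(z)=(A_\epsilon+K-z)^{-1}:\HH\to\HH
\]
is holomorphic and bounded, uniformly for small $\epsilon\ge0$. For
$u\in\widehat\DD$ and $y=(A_0+K-z)u$ we have
\[
  G_\epsilon(z)y-G_0(z)y=G_\epsilon(z)(A_0-A_\epsilon)u=O(\epsilon).
\]
Such $y$ are dense in $\HH$, because $\widehat\DD$ is dense in $\DD$. Hence
$G_\epsilon(z)\to G_0(z)$ strongly. Now put
\[
  d_\epsilon(z)=\det\big(I-KG_\epsilon(z)\big),
\]
the determinant being taken on the fixed finite dimensional space $\Ran K$. Then
$d_\epsilon\to d_0$ pointwise and boundedly on $D(z_0,r)$, and so locally
uniformly.

3. The zeros of $d_\epsilon$ are the eigenvalues of $A_\epsilon$ in $D(z_0,r)$,
because
\[
  A_\epsilon-z=\big(I-KG_\epsilon(z)\big)(A_\epsilon+K-z).
\]
In particular $d_0\not\equiv0$. The multiplicities also agree. Indeed, away from
the zeros, with $G=G_\epsilon(z)$,
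\[
  \frac{d_\epsilon'(z)}{d_\epsilon(z)}
  =-\tr\big((I-KG)^{-1}KG^2\big)
  =-\tr\big((A_\epsilon-z)^{-1}KG\big)
  =\tr\big(G+(z-A_\epsilon)^{-1}\big).
\]
Since $G$ is holomorphic, integration over a small circle shows that the order
of a zero is the trace of the Riesz projection, that is, its rank. Hurwitz's
theorem applied to $d_\epsilon\to d_0$ now gives \eqref{e:local}.
\end{proof}

\end{document}
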